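# Positive Legendrian cables without state traversal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Chakraborty–Etnyre–Min classification of Legendrian and transverse $(p,q)$-cables with $q/p>\lceil\omega(K)\rceil$. It uses no classification of tight contact structures on solid or thickened tori, no bypass attachments, and no isotopy discretization. In one boundary case the published uniqueness statement turns out to be equivalent to a property of $K$ that the published proof assumes. There we prove an unconditional classification, which agrees with the published one exactly when that property holds.

## 1. Introduction

All knots are oriented and lie in the standard tight $S^3$. We write $\simeq$ for Legendrian isotopy. For $k=(k_+,k_-)\in\mathbb Z_{\ge0}^2$ put $S^k=S_+^{k_+}S_-^{k_-}$. A *stabilization* of $A$ is any knot Legendrian isotopic to some $S^kA$, with $k=0$ allowed.

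Fix a knot type $K$. A *tube* is an embedded solid torus $V$ whose central circle has type $K$. A *core* of $V$ is any knot in its interior that is isotopic in $V$ to that circle. An $(i,j)$-curve on $\partial V$ is a curve in the class $i\lambda+j\mu$, where $\lambda$ is the Seifert longitude and $\mu$ the meridian. Its slope is $j/i$. A tube is *convex* if its boundary is.

The *width* $\omega(K)$ is the supremum of the dividing slopes of convex tubes. It satisfies $\overline{tb}(K)\le\omega(K)\le\overline{tb}(K)+1$ [EH2].

Throughout, $p\ge2$ and $q$ are coprime and $q/p>\lceil\omega(K)\rceil$. Put
$$c=\lfloor q/p\rfloor,\qquad n=q-pc .$$
Thus $c\ge\omega(K)\ge\overline{tb}(K)$ and $0<n<p$. For a Legendrian knot $\Lambda$ of type $K$, let $\Lambda_{p,q}$ be a $(p,q)$ ruling curve on the boundary of a standard neighbourhood of $\Lambda$.

### Previous results

Etnyre and Honda [EH2] classified Legendrian cables of knots that are Legendrian simple and uniformly thick. Tosun [T] treated positive cables of Legendrian simple knots of integral width.

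The general result is due to Chakraborty, Etnyre and Min [CEM, Theorem 1.7]. It states that the Legendrian isotopy classes of type $K_{p,q}$ form the disjoint union, over the classes $\Lambda$ of type $K$, of the *diamonds*
$$\{S^k\Lambda_{p,q}:0\le k_\pm<p\},$$
and it describes how stabilization passes between diamonds.

Their proof uses the Giroux–Honda classification on solid and thickened tori. It cuts an isotopy of cabling tori into bypass attachments by Colin's discretization, and follows the dividing slopes through the Farey graph. I know of no other proof. The extension to cable links [CEMR] builds on this theorem.

### Results

The *boundary case* is $c=\overline{tb}(K)$, that is,
$$\omega(K)=\overline{tb}(K)<q/p<\overline{tb}(K)+1 .$$
The following definition is needed only there. A *twin tube* is a convex tube with exactly four dividing curves, of slope $\overline{tb}(K)$. A meridional ruling curve on it is an unknot with $tb=-2$, so it has rotation number $\epsilon=\pm1$. Two Legendrian cores $D,D'$ of the tube with maximal $tb$ are called *$\epsilon$-twins*. An *$\epsilon$-move* replaces $S^vD$ by $S^vD'$, for such a pair and any $v$.

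**Theorem 1.**

* **(a)** $(S_\pm\Lambda)_{p,q}\simeq S_\pm^p\Lambda_{p,q}$.
* **(b)** Every Legendrian knot $L$ of type $K_{p,q}$ is isotopic to some $S^k\Lambda_{p,q}$ with $0\le k_\pm<p$. The classical invariants of $L$ determine, and are determined by, $k$ and the classical invariants of $\Lambda$.
* **(c)** Outside the boundary case, $L$ determines $\Lambda$ up to Legendrian isotopy.
* **(d)** In the boundary case, let $0\le k_\pm<p$. Then $S^k\Lambda_{p,q}\simeq S^k\Lambda'_{p,q}$ if and only if $\Lambda$ and $\Lambda'$ are joined by Legendrian isotopies and $\epsilon$-moves, using only signs $\epsilon$ with $k_\epsilon\ge n$.

Outside the boundary case, (a)–(c) are the whole of [CEM, Theorem 1.7], including the mountain range. Indeed, $S_\pm$ raises $k_\pm$ by one, unless $k_\pm=p-1$. In that event it resets $k_\pm$ to $0$ and replaces $\Lambda$ by $S_\pm\Lambda$.

**Corollary 2.** In the boundary case, the diamonds are disjoint if and only if all twins of type $K$ are Legendrian isotopic. This holds if $K$ is uniformly thick, or if its maximal-$tb$ representatives are determined by their rotation numbers.

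Section 6 deduces the transverse classification [CEM, Theorem 1.9], with the same proviso. It also proves [CEM, Theorem 1.1], on Legendrian and transverse simplicity, for all slopes in the range with no proviso.

**What is not proved.** Theorem 1 gives the published statement for every $(K,p,q)$ for which that statement is true. However, I do not prove that twins are always isotopic. So in the boundary case I do not recover the published disjointness unconditionally. By Corollary 2, no proof can avoid this question. The remark at the end of Section 6 explains why the published proof does not settle it either.

**What is new.** Apart from (d) and Corollary 2, the contribution is the proof, which has three steps.

1. Parallel Legendrian knots with large linking number have a common destabilization.
2. Bennequin's inequality for a meridian shows that a *longitude* of the cabling torus stabilizes to a knot with the invariants required of $\Lambda$.
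3. Being a core of a tube is an open condition, so this knot does not change as the cabling torus moves.

Step 1 is the destabilization argument of [EH1], applied to two curves at once as in [DET]. Steps 2 and 3 replace the state traversal.

## 2. Standard facts

We use the following freely.

* Stabilizations are well defined and commute, and Legendrian isotopies extend to contact isotopies [EH1].
* A standard neighbourhood of $\Lambda$ has two dividing curves of slope $tb(\Lambda)$, and its Legendrian divides are isotopic to $\Lambda$ [EH1].
* Legendrian unknots satisfy $tb+|r|\le-1$ [Be] and are determined by $tb$ and $r$ [EF].

We also use three basic facts about convex tori and one topological fact.

**(F1) Convex tori** ([G], [H, §3], [EH1, §3]). Suppose a Legendrian link lies on a torus $T$, and each component has $tb$ at most its framing from $T$. Then $T$ can be made convex by an isotopy that fixes the link and is supported in any given neighbourhood of $T$.

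The dividing set $\Gamma$ of the convex boundary of a solid torus consists of parallel essential curves of finite slope. A Legendrian $(i,j)$-curve $A$ on it has
$$tb(A)=ij-\tfrac12\#(A\cap\Gamma).$$

Within any neighbourhood, a convex torus can be perturbed to *standard form*, with any rational ruling slope other than the dividing slope. Near it the contact structure is then $\ker(\cos y\,dt+\sin y\,d\theta)$, where $\theta,y$ are linear coordinates on the torus $\{t=0\}$. The circles $y\in\pi\mathbb Z$ are the Legendrian divides, and the curves $\theta=\text{const}$ are the ruling curves.

We call the ruling curves and divides of such perturbations the *taut* curves of the torus. For a convex tube $V$, we first flow $\partial V$ slightly inwards along a contact vector field. The taut curves then lie on a parallel torus just inside $\partial V$, which we choose to enclose any given compact subset of $\operatorname{int}V$.

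**(F2) Destabilization** ([EH1, §§3–4]). Let $A$ be an essential Legendrian curve on a convex torus. If its slope is not the dividing slope, then $A$ is a stabilization of the ruling curve of that slope, which is unique up to Legendrian isotopy. Otherwise $A$ is a stabilization of one of the divides of any fixed standard form.

Recall the reason. Pushing $A$ across an innermost bigon with $\Gamma$ is a destabilization. When no bigon remains, $A$ is isotopic to a taut curve through curves transverse to $\Gamma$. By Gray's theorem this does not change its Legendrian realization, because the positive $t$-invariant contact forms $\eta+u\,dt$ with given $u$ that vanish on a given curve form a convex set.

**(F3) Rotation numbers** ([EH1, §4], [EH2, §2]). The rotation number of a taut curve of a convex torus is a linear function of its homology class.

**(F4) Uniqueness of the companion.** Let $K$ be nontrivial, and let $L$ be a $(p,q)$-curve on the boundaries of two tubes. Then a core of the first is smoothly isotopic to a core of the second in $S^3\setminus L$.

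To see this, enlarge either tube slightly to a solid torus $U$, and remove a neighbourhood of $L$. The result is a cable space whose exceptional fibre is the core. It is the JSJ piece of the exterior of $L$ that contains the boundary [Bu]. This piece is unique up to isotopy, and so is its Seifert fibration [J, Theorem VI.18]. The orientation of the core is determined by $[L]=p[\text{core}]$ in $H_1(U)$.

## 3. Three lemmas

It is convenient to record the classical invariants as
$$\beta(A)=(\beta_+,\beta_-)\in\mathbb Z^2,\qquad \beta_\pm=\tfrac12\bigl(tb(A)\mp r(A)+1\bigr),$$
and to order $\mathbb Z^2$ coordinatewise. Then $\beta(S^kA)=\beta(A)-k$, and Bennequin's inequality says that unknots have $\beta\le0$.

Two disjoint knots are *parallel with framing $f$* if they cobound an embedded annulus in which they are homologous, and their linking number is $f$.

A tube $V'\subset\operatorname{int}V$ is *concentric* if its cores are cores of $V$. The region between the two boundaries is then $T^2\times I$. This gives two sources of parallel knots:

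* $(i,j)$-curves on $\partial V'$ and $\partial V$ are parallel with framing $ij$;
* any core of $V$ is parallel with framing $j$ to a $(1,j)$-curve on $\partial V$.

**Lemma 3.** Let $A,B$ be Legendrian knots of type $J$ that are parallel with framing $f\ge\overline{tb}(J)$. Then one of the following holds.

1. $A$ and $B$ are stabilizations of one Legendrian knot. Consequently, a stabilization of $A$ and a stabilization of $B$ with the same $\beta$ are Legendrian isotopic.
2. $f=\overline{tb}(J)$, and $A$ and $B$ are stabilizations of divides on the boundary of one convex solid torus of slope $f$.

The knot in (1) and the solid torus in (2) can be taken in any neighbourhood of the annulus. There the knot, or the core of the solid torus, is smoothly isotopic to $A$.

*Proof.* Thicken the annulus to a thin solid torus having $A$ and $B$ as $(1,f)$-curves on its boundary. Make the boundary convex by (F1), and apply (F2). If the dividing slope is not $f$, we get (1). If it is $f$, the divides have type $J$ and $tb=f$, and we get (2). ∎

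**Lemma 4.** $\overline{tb}(K_{p,q})<pq$.

*Proof.* Otherwise, after stabilizing, some representative has $tb=pq$. By (F1) it lies on the boundary of a convex tube and misses the dividing set. The dividing slope is then $q/p>\omega(K)$, which is impossible. ∎

So any tube with a Legendrian $(p,q)$-curve on its boundary can be made convex without moving that curve. Also, Lemma 3(1) applies to any two Legendrian $(p,q)$-curves on concentric tubes.

**Lemma 5.** Let $V$ be a convex tube whose dividing slope is at most an integer $a$. Let $M,C,R$ be taut curves in the classes $(0,1)$, $(1,a)$, $(i,j)$, where $i\ge1$ and $j\ge ia$. Then
$$\beta(R)=i\,\beta(C)+(j-ia)\,\beta(M)+\tfrac12(i-1)(j-1)\,(1,1).$$

*Proof.* Taut curves meet $\Gamma$ minimally, and the three classes lie in one closed half-plane bounded by the dividing direction. So $\#(\,\cdot\cap\Gamma)$ is linear on them. By (F1) and (F3), so is $tb\mp r$ minus the torus framing. Since $(i,j)=i(1,a)+(j-ia)(0,1)$, this gives
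$$2\beta_\pm(R)-1-ij=i\bigl(2\beta_\pm(C)-1-a\bigr)+(j-ia)\bigl(2\beta_\pm(M)-1\bigr).$$
Rearranging proves the lemma. ∎

Put $g=\frac12(p-1)(q-1)\,(1,1)$. For a standard neighbourhood of $\Lambda$, take $a=tb(\Lambda)$. Then $C\simeq\Lambda$ and $\beta(M)=0$, so
$$\beta(S^k\Lambda_{p,q})=p\,\beta(\Lambda)+g-k. \tag{1}$$

## 4. Proof of Theorem 1(a)–(c)

**Proof of (a).** Place a standard neighbourhood of $S_\pm\Lambda$ concentrically inside one of $\Lambda$. Then $(S_\pm\Lambda)_{p,q}$ and $\Lambda_{p,q}$ are parallel with framing $pq$. By equation (1), $(S_\pm\Lambda)_{p,q}$ and $S_\pm^p\Lambda_{p,q}$ have the same $\beta$. They are isotopic by Lemma 3. ∎

Now fix a Legendrian knot $L$ of type $K_{p,q}$. Division with remainder gives unique $x,k\in\mathbb Z^2$ with
$$\beta(L)=px+g-k,\qquad 0\le k_\pm<p. \tag{2}$$
Call a Legendrian knot $\Lambda$ of type $K$ *fitting* if $\beta(\Lambda)=x$. By equation (1), if $L$ lies in the diamond of $\Lambda$, then $\Lambda$ is fitting and $L\simeq S^k\Lambda_{p,q}$ for this $k$. This proves the second sentence of (b).

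By Lemma 4, $L$ lies on the boundary of a convex tube. So the next proposition proves the first sentence of (b).

**Proposition 6.** Let $L$ be a $(p,q)$-curve on the boundary of a convex tube $V$.

1. $V$ has a fitting core.
2. Every fitting core $\Lambda$ of $V$ satisfies $L\simeq S^k\Lambda_{p,q}$.
3. If $c>\overline{tb}(K)$, all fitting cores of $V$ are Legendrian isotopic.

*Proof.* The dividing slope is at most $\omega(K)\le c$. Let $M$ and $C$ be taut curves in the classes $(0,1)$ and $(1,c)$. By (F2), $L$ is a stabilization of the taut $(p,q)$-curve. Lemma 5 therefore gives
$$\beta(L)\le p\,\beta(C)+n\,\beta(M)+g. \tag{3}$$
Since $M$ is an unknot, $\beta(M)\le0$. With (2) we obtain $p\,(x-\beta(C))\le k$. As $k_\pm<p$, this forces $x\le\beta(C)$. Hence
$$\Lambda_V=S^{\beta(C)-x}C$$
is a fitting core of $V$.

Let $\Lambda$ be any fitting core. Using a thin standard neighbourhood of $\Lambda$, we see that $\Lambda_{p,q}$ is parallel to $L$ with framing $pq$. By (1) and (2), $\beta(S^k\Lambda_{p,q})=\beta(L)$. Lemma 3 gives $L\simeq S^k\Lambda_{p,q}$.

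Finally, $\Lambda$ is parallel to $C$ with framing $c$. If $c>\overline{tb}(K)$, Lemma 3 gives $\Lambda\simeq\Lambda_V$. ∎

Part (c) follows at once from Proposition 6(3) and the next proposition, which also holds in the boundary case.

**Proposition 7.** Suppose $L\simeq S^k\Lambda_{p,q}\simeq S^k\Lambda'_{p,q}$. Then, up to Legendrian isotopy, $\Lambda$ and $\Lambda'$ are joined by a finite sequence of fitting knots with the following property. Any two consecutive terms are cores of one convex tube whose boundary contains a $(p,q)$-curve Legendrian isotopic to $L$.

*Proof.* If $K$ is the unknot, then $\Lambda\simeq\Lambda'$ because both are fitting. So let $K$ be nontrivial.

The knot $S^k\Lambda_{p,q}$ is smoothly isotopic to $\Lambda_{p,q}$ in the complement of $\Lambda$, and similarly for $\Lambda'$. After moving $\Lambda$ and $\Lambda'$ by contact isotopies, we may therefore assume that $L$ itself is a $(p,q)$-curve on a tube $V$ with core $\Lambda$, and also on a tube with core $\Lambda'$. Make $V$ convex, fixing $L$ and $\Lambda$.

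By (F4) and isotopy extension, there is a smooth isotopy $\phi_t$ of $S^3$, $0\le t\le1$, with $\phi_0=\mathrm{id}$ and $\phi_1(\Lambda)=\Lambda'$, which is the identity on a neighbourhood $O$ of $L$. Put $V_t=\phi_t(V)$.

Flow the pair $(V,L)$ a short time backwards and forwards along an outward contact vector field transverse to $\partial V$. This gives concentric tubes $V^-\subset V\subset V^+$ and Legendrian $(p,q)$-curves $L^\pm\subset\partial V^\pm$, with $L^\pm\simeq L$ and $L^\pm\subset O$.

Since $\phi_t$ fixes $L^\pm$, these curves lie on $\partial\phi_t(V^\pm)$ for every $t$. For each $t$ separately, make these two tori convex by perturbations that fix $L^\pm$ and avoid $\partial V_t$. We obtain concentric tubes
$$V_t^-\subset V_t\subset V_t^+,$$
where $V_t^\pm$ is convex and has $L^\pm$ on its boundary.

By Proposition 6(1) applied to $V_t^-$, each $V_t$ has a fitting core $\Lambda_t$. At the endpoints we choose $\Lambda_0=\Lambda$ and $\Lambda_1=\Lambda'$.

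The knot $\Lambda_t$ remains a core of $V_s$ for all $s$ in an open neighbourhood $I_t$ of $t$ in $[0,1]$. Since $[0,1]$ is connected, a finite chain of these neighbourhoods joins $I_0$ to $I_1$, with consecutive members overlapping. If $s\in I_t\cap I_{t'}$, then $\Lambda_t$ and $\Lambda_{t'}$ are cores of $V_s$, and hence of the convex tube $V_s^+$. ∎

This completes the proof of the classification outside the boundary case.

## 5. The boundary case

In this section $c=\overline{tb}(K)$. Only Proposition 6(3) has to be replaced, because alternative (2) of Lemma 3 can now occur for $\Lambda$ and $C$.

**Lemma 8.** Adjacent divides on a tube of slope $c$ with boundary in standard form are twins. Their twin tube can be taken in any neighbourhood of the annulus between them.

*Proof.* In the model of (F1), let the divides be $y=0$ and $y=\pi$. Let $\Delta$ be a thin elliptical disc around $[0,\pi]\times\{0\}$ in the $(y,t)$-plane, and let $W=\{(y,t)\in\Delta\}$. Both divides are cores of $W$ with $tb=c$.

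On $\partial\Delta$ the function $\sin y$ has four zeros, all simple, and $\cos y\,dt\ne0$ at each. So the characteristic foliation of $\partial W$ is nonsingular Morse–Smale, with four closed leaves. These are $\theta$-circles, so they have slope $c$. Such a torus is convex, with four dividing curves of that slope [G]. ∎

We need one observation. Let $D$ be a Legendrian core of a convex tube with $tb(D)=c$, and let $C$ be a taut $(1,c)$-curve of that tube. Then
$$\beta(C)\le\beta(D),\quad\text{with equality if } tb(C)=c. \tag{4}$$
Indeed, all divides of one torus have the same $\beta$, by (F1) and (F3). So in either alternative of Lemma 3, $C$ and $D$ are stabilizations of knots with equal $\beta$. Since $tb(D)$ is maximal, that common value is $\beta(D)$.

**Lemma 9.** Let $D,D'$ be $\epsilon$-twins in a twin tube $W$.

1. $S_\epsilon D\simeq S_\epsilon D'$ and $S_\epsilon^nD_{p,q}\simeq S_\epsilon^nD'_{p,q}$.
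2. Suppose $D\not\simeq D'$, and $W$ is concentric in a convex tube $V$. Then every Legendrian $(p,q)$-curve $L$ on $\partial V$ satisfies $\beta_\epsilon(L)\le\beta_\epsilon(D_{p,q})-n$.

*Proof.* Put $e_+=(1,0)$ and $e_-=(0,1)$. By (4), the knots $D$, $D'$ and the divides of $\partial W$ all have the same $\beta$. The taut meridian of $W$ has $\beta=-e_\epsilon$. Let $E_W$ and $R_W$ be taut curves of $W$ in the classes $(1,c+1)$ and $(p,q)$. Lemma 5 gives
$$\beta(E_W)=\beta(D)-e_\epsilon,\qquad \beta(R_W)=\beta(D_{p,q})-n\,e_\epsilon .$$
Lemma 3, with framings $c+1$ and $pq$, now gives
$$S_\epsilon D\simeq E_W\simeq S_\epsilon D',\qquad S^n_\epsilon D_{p,q}\simeq R_W\simeq S^n_\epsilon D'_{p,q}.$$

For the second claim, let $M,C,E$ be taut curves of $V$ in the classes $(0,1)$, $(1,c)$, $(1,c+1)$. The curves $E$ and $E_W$ are parallel with framing $c+1$, through an annulus that misses $D\cup D'$. By Lemma 3 they are stabilizations of one knot $F$ near that annulus. Like $E_W$, the knot $F$ is parallel with framing $c+1$ to each of $D$ and $D'$.

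Suppose $\beta_\epsilon(E)\ge\beta_\epsilon(D)$. Since $\beta_{-\epsilon}(E_W)=\beta_{-\epsilon}(D)$, it follows that $\beta(F)\ge\beta(D)$. Lemma 3 then gives $D\simeq S^{\beta(F)-\beta(D)}F\simeq D'$, contrary to assumption. Hence
$$\beta_\epsilon(E)\le\beta_\epsilon(D)-1.$$

By Lemma 5, $\beta(E)=\beta(C)+\beta(M)$. So (3) can be rewritten as
$$\beta(L)\le(p-n)\,\beta(C)+n\,\beta(E)+g .$$
Using (4) for $C$ and the bound just found for $E$, we get $\beta_\epsilon(L)\le p\,\beta_\epsilon(D)+g_\epsilon-n$. By (1), this is the claim. ∎

**Proof of Theorem 1(d).** Call an $\epsilon$-move *allowed* if $k_\epsilon\ge n$. Allowed moves preserve $S^k\Lambda_{p,q}$, since (a) and Lemma 9(1) give
$$S^k(S^vD)_{p,q}\simeq S^{k+pv}D_{p,q}\simeq S^{k+pv}D'_{p,q}\simeq S^k(S^vD')_{p,q}.$$

For the converse, take $L$, $V$, $C$ and $\Lambda_V$ as in Proposition 6. By Proposition 7, it suffices to join any fitting core $\Lambda$ of $V$ to $\Lambda_V$ by isotopies and allowed moves.

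Apply Lemma 3 to $\Lambda$ and $C$, using an annulus in $\operatorname{int}V$. In alternative (1), $\Lambda\simeq\Lambda_V$. In alternative (2), there are consecutive divides $D_0,\dots,D_N$ on one torus with
$$\Lambda\simeq S^vD_0,\qquad \Lambda_V\simeq S^vD_N,\qquad v=\beta(D_0)-x .$$
By Lemma 8, each pair $D_i,D_{i+1}$ consists of $\epsilon$-twins, for some sign $\epsilon$, in a tube concentric in $V$.

If $D_i\simeq D_{i+1}$, then $S^vD_i\simeq S^vD_{i+1}$. By Lemma 9(1), the same is true if $v_\epsilon>0$. In the remaining case $D_i\not\simeq D_{i+1}$ and $\beta_\epsilon(D_i)=x_\epsilon$. Lemma 9(2) and equation (2) then give $k_\epsilon\ge n$, so passing from $S^vD_i$ to $S^vD_{i+1}$ is an allowed move. ∎

## 6. Consequences

**Proof of Corollary 2.** If all twins are isotopic, every move is an isotopy, and (d) shows that the diamonds are disjoint. If $D\not\simeq D'$ are $\epsilon$-twins, then $S^n_\epsilon D_{p,q}\simeq S^n_\epsilon D'_{p,q}$ lies in both their diamonds, since $n<p$.

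Twins have the same $\beta$ by (4). So they are isotopic if maximal-$tb$ representatives are determined by rotation number.

If $K$ is uniformly thick, then by definition a twin tube thickens to a standard neighbourhood of a maximal-$tb$ knot. By Lemma 5, the taut $(1,c+1)$-curve $E$ of that neighbourhood has maximal $tb$. By Lemma 3, $E$ has a common destabilization with each twin. Since $tb$ is maximal for all three knots, $D\simeq E\simeq D'$. ∎

Transverse push-off identifies transverse knots with Legendrian knots modulo negative stabilization [EFM, EH1], and $sl=2\beta_+-1$. Let $T$ be the push-off of $\Lambda$. For $0\le m<p$, let $T^{(m)}$ be the push-off of $S_+^m\Lambda_{p,q}$. By Theorem 1(a), it depends only on $T$ and $m$.

**Corollary 10.** Every transverse knot of type $K_{p,q}$ is isotopic to some $T^{(m)}$. Its self-linking number is $p\,sl(T)+pq-q-2m$, which determines $m$ and $sl(T)$. Outside the boundary case, $T^{(m)}$ determines $T$. In the boundary case the same holds if $m<n$, or if all twins are isotopic.

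*Proof.* Existence and the statements about $sl$ follow from Theorem 1(b) and equation (1).

Suppose $T^{(m)}$ and $T'^{(m)}$ are transversely isotopic. Then $S_+^mS_-^a\Lambda_{p,q}\simeq S_+^mS_-^{a'}\Lambda'_{p,q}$ for some $a,a'$. After further negative stabilizations we may assume $p\mid a$, and then $p\mid a'$ by (1). By Theorem 1(a),
$$S_+^m\bigl(S_-^{a/p}\Lambda\bigr)_{p,q}\simeq S_+^m\bigl(S_-^{a'/p}\Lambda'\bigr)_{p,q}.$$
Part (c) or (d), with $k=(m,0)$, gives $S_-^{a/p}\Lambda\simeq S_-^{a'/p}\Lambda'$. Hence $T$ and $T'$ are isotopic. ∎

**Corollary 11.** For every $q/p>\lceil\omega(K)\rceil$, including the boundary case, $K$ is Legendrian simple if and only if $K_{p,q}$ is. The same holds for transverse simplicity.

*Proof.* If $K$ is simple, so is $K_{p,q}$, by Theorem 1(b) or Corollary 10. Conversely, the maps $\Lambda\mapsto\Lambda_{p,q}$ and $T\mapsto T^{(0)}$ send knots with equal classical invariants to knots with equal classical invariants. They are injective on isotopy classes, since no move is allowed when $k=0$. ∎

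**Remark on the published proof.** The last paragraph of the proof of [CEM, Lemma 3.5] asserts, without argument, that a bypass which only changes the number of dividing curves does not change the Legendrian core. Applied when passing from a standard neighbourhood of $D$ out to a twin tube, and then in to a standard neighbourhood of $D'$, this says that twins are isotopic.

Without the condition $tb(D)=\omega(K)$, that statement is false. Dynnikov and Shastin [DS, Theorem 2.1] exhibit non-isotopic Legendrian knots in $S^3$ that cobound an annulus along which both have twisting zero. By the proofs of Lemmas 3 and 8, these knots are joined by a chain in which consecutive terms are cores of a solid torus with four dividing curves, of slope equal to their $tb$. Some consecutive pair must be non-isotopic. I do not know whether this can happen when $tb=\omega(K)$. If it can, Corollary 2 turns it into a counterexample to the published statement.

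Read literally, the non-strict inequality $q/p\ge\lceil\omega(K)\rceil$ in [CEMR, Theorem 1.3] would exclude such an example. I do not rely on it, because the results from which it is deduced there assume either strict inequality or uniform thickness.
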